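\documentclass{amsart}
\usepackage{amssymb}

\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\Sym{\operatorname{Sym}}
\def\Fil{\operatorname{Fil}}
\def\gr{\operatorname{gr}}
\def\adj{\operatorname{adj}}
\def\cdh{\mathrm{cdh}}
\def\dq{/\!\!/}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\bL}{\mathbb L}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bx}{\mathbf x}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
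\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{The $K$-theory of schemes with endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Dilation Theorem from dilations of toric varieties to
arbitrary sequences of endomorphisms of varieties, of arithmetic schemes
and of excellent $\Q$-schemes. The limit is locally $K$-regular if and only
if its tangent cones are linear. For a single endomorphism, this can be
checked at the periodic points.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine which endomorphisms of a singular scheme make
its $K$-theory homotopy invariant in the limit. There are two well known
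families. The first consists of the dilations of a toric variety. Following
Gubeladze's work on monoid rings \cite{Gu}, Corti\~nas, Haesemeyer, Walker
and Weibel proved that $K_*\to KH_*$ becomes an isomorphism in the colimit
over any sequence of dilations. They did so first in characteristic $0$
\cite[Theorem 6.9]{CHWW1}, and later for partially cancellative torsionfree
monoid schemes over any regular ring \cite{CHWW2,CHWW3}. The second family
is the Frobenius: perfect rings are $K$-regular \cite{AMM}. In both cases
the endomorphism lifts to the blow-ups used in the proof. A general
endomorphism has no such lifts.

Let $\ff=(f_1,f_2,\dots)$ be any sequence of endomorphisms of a scheme $X$.
Write $K_*(X)^\ff$ for the colimit of $K_*(X)$ along $f_1^*,f_2^*,\dots$,
and similarly for $KH$. A \emph{backward orbit} is a sequence
$\bx=(x_0,x_1,\dots)$ of points with $f_i(x_i)=x_{i-1}$; its local ring is
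$\cO_\bx=\varinjlim\cO_{X,x_i}$. We say that a local ring has a
\emph{linear tangent cone} if
$\Sym(\fm/\fm^2)\to\bigoplus\fm^n/\fm^{n+1}$ is an isomorphism.
Our main result, Theorem \ref{main}, says that the rings $\cO_\bx$ are all
$K$-regular if and only if they all have linear tangent cones, and that in
this case
\[ K_*(X)^\ff\cong KH_*(X)^\ff. \]
Here $X$ may be any scheme of finite type over a field or over $\Z$, or any
finite-dimensional excellent $\Q$-scheme; the exact hypothesis is given
below. The $f_i$ need not be finite, dominant or linear over a base. For
affine $X$ over $\Q$, the displayed isomorphism is itself equivalent to the
condition on tangent cones.

When all the $f_i$ are equal, only the periodic points need to be examined
(Theorem \ref{periodic}). Thus the theorem applies to every isolated
singularity with a contracting endomorphism, such as the cone over an
abelian variety. For dilations the condition is immediate, and we obtain the
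Dilation Theorem for monoids with no cancellation hypothesis (Corollary
\ref{monoids}). For the identity map, the theorem reduces to a weak form of
Vorst's conjecture; sharper forms of that case over fields are in
\cite{CHW,KST}.

As in \cite{CHW}, the obstruction to $K$-regularity is the failure of
$cdh$ descent for Hochschild homology. This obstruction is a complex of
modules, and we show that its fibers over residue fields vanish. In
characteristic $0$ this is enough, because resolution of singularities makes
the obstruction on $X$ coherent. In general we test the obstruction on
valuation rings of rank one. Along such a valuation, we approximate the
limit by complete intersections whose Jacobians have arbitrarily small
valuation, and we show that a fixed power of the Jacobian kills each
homology group of the obstruction.

Several ideas come from elsewhere. The final descent step adapts the
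treatment of perfect schemes in \cite{BS}. Jacobians in mixed characteristic
are taken in the sense of Saito \cite{Sai} and Shimada \cite{Shi}. The
homological condition in Proposition \ref{linear} is related to Majadas'
$h_2$-vanishing maps \cite{Maj}, to McCormick's ghost maps \cite{McC} and to
the formal regularity of \cite{ABM}; for contracting endomorphisms, Majadas
verifies it using the Artin--Rees lemma, as we do in general. Contracting
endomorphisms are applied to higher Du Bois singularities in \cite{DB}.

\medskip

{\em Notation.}
Rings are commutative, complexes are indexed homologically, and tensor
products and exterior powers are derived unless they are visibly applied to
modules. We write $S\dq(r)$ for the derived (Koszul) quotient of $S$ by a
sequence $r$, and $\bL$ for the cotangent complex. A complex over a
Noetherian ring is \emph{coherent} if it is bounded below with finitely
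generated homology groups. A ring $S$ is \emph{$K$-regular} if
$K_*(S)\cong K_*(S[t_1,\dots,t_m])$ for all $m$.

We call $X$ \emph{admissible} if it is Noetherian, quasi-excellent and of
finite Krull dimension, and if for each prime $p$ the scheme
$(X\otimes\F_p)_{\mathrm{red}}$ either has finite Frobenius or is of finite
type over a field. The last condition is used only in Lemma \ref{model}; we
do not know whether the theorem holds without it.

\section{Review of $cdh$ descent}

Our reference for the $cdh$ topology on non-Noetherian schemes is
\cite[\S2]{EHIK}. If $\Psi$ is a functor from rings to spectra, $\Psi_\cdh$
denotes the associated sheaf. It has Mayer--Vietoris sequences for open
covers and abstract blow-ups, and $\Psi\mapsto\Psi_\cdh(Y)$ preserves
colimits. If $\Psi$ commutes with filtered colimits then so does
$\Psi_\cdh$. In that case $\Psi_\cdh$ ignores nil ideals, and its stalks are
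the values $\Psi(W)=\Psi_\cdh(W)$ on henselian valuation rings $W$. If $Y$
has valuative dimension at most $d$, there is a convergent spectral sequence
\begin{equation}\label{ss}
H^s_\cdh(Y,\pi_t\Psi)\Rightarrow\pi_{t-s}\Psi_\cdh(Y),\qquad 0\le s\le d.
\end{equation}
A filtered colimit of Noetherian rings of Krull dimension at most $d$ has
valuative dimension at most $d$.

Smooth algebras over valuation rings are $K$-regular \cite[\S2]{AMM}.
Truncating invariants satisfy $cdh$ descent \cite[Appendix A]{LT}. This
applies to $KH$, to $HP(-\otimes\Q)$, and to the fibers of $K\to TC$ and
$K_\Q\to HN(-\otimes\Q)$. In particular $K_\cdh=KH$ on rings of finite
valuative dimension.

\begin{defn}
For a simplicial ring $S$, let $\cT(S)$ be the fiber of
$THH(S)\to THH_\cdh(\pi_0S)$. If $S$ is a $Q$-algebra, set
\[ \cF(S/Q)=\cT(S)\otimes_{THH(Q)}Q. \]
This is the fiber of $HH(S/Q)\to HH(-/Q)_\cdh(\pi_0S)$. For a ring $S$ we
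write $\cF(S)=\cF(S/S)$; it is the fiber of the ring map from $S$ to
$\cC(S)=HH(-/S)_\cdh(S)$.
\end{defn}

These constructions commute with filtered colimits. For varieties of
characteristic $0$, the next criterion is contained in \cite{CHW}.

\begin{prop}\label{criterion}
A ring $S$ of finite valuative dimension is $K$-regular if and only if
$\cT(S)=0$, if and only if $\cF(S)=0$. When $S$ contains $\Q$, these
conditions are also equivalent to $K_*(S)\cong KH_*(S)$.
\end{prop}

\begin{proof}
By \eqref{ss}, $\cT(S)$ is bounded below, so it has the same lowest homotopy
group as $\cF(S)$ and as $\cT(S)_{hS^1}$.

For a simplicial ring $\Lambda$, let $\Phi(\Lambda)$ be the fiber of
$K(S\otimes\Lambda)\to K(-\otimes\Lambda)_\cdh(S)$. The corresponding fiber
for $THH$ is $\cT_\Lambda=\cT(S)\otimes_{THH(\Z)}THH(\Lambda)$. We claim that
\[
\Phi(\Lambda)_\Q\simeq\Sigma(\cT_\Lambda\otimes\Q)_{hS^1},\qquad
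\Phi(\Lambda)/p\simeq TC(\cT_\Lambda)/p.
\]
By descent for truncating invariants, we may replace $K$ by $\Sigma HC$ in
the first formula and by $TC/p$ in the second. The first formula follows
because sheafification preserves colimits. For the same reason,
$\Psi\mapsto\Psi_\cdh(S)$ is a coend of $\Psi$, over finitely presented
$S$-algebras, against the values of this functor on representable
presheaves. These values are uniformly bounded below by \eqref{ss}. Since
$TC/p$ preserves colimits of connective cyclotomic spectra \cite[\S2]{CMM},
it commutes with this coend. This proves the second formula.

If $\Lambda$ is a polynomial ring over $\Z$, then $\Phi(\Lambda)$ is the
fiber of $K(S\otimes\Lambda)\to KH(S)$. Hence $\cT(S)=0$ implies that $S$ is
$K$-regular. Conversely, let $S$ be $K$-regular, so that $\Phi$ vanishes on
polynomial rings. The formulas show that $\Phi$ commutes with geometric
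realizations, so $\Phi(\Z\oplus\Z[n])=0$ for all $n\ge0$. By \cite{DM},
$THH(-)$ is the colimit of the relative $K$-theory functors
$\Sigma^{-n-1}\tilde K(-\otimes(\Z\oplus\Z[n]))$. Therefore $\cT(S)=0$. The
last assertion follows from the first formula with $\Lambda=\Z$.
\end{proof}

\begin{lem}\label{basechange}
Let $S\to S'$ be a filtered colimit of smooth maps, where $\pi_0S$ has
finite valuative dimension. Then
$\cT(S')\simeq\cT(S)\otimes_{THH(S)}THH(S')$. In particular $\cF(S/Q)$
commutes with localization of $S$, and
$\cF(S\otimes_QQ'/Q')\simeq\cF(S/Q)\otimes_QQ'$ if $Q\to Q'$ is ind-smooth.
\end{lem}

\begin{proof}
Compare the sheaves $THH_\cdh(-)\otimes_{THH(S)}THH(S')$ and
$THH_\cdh(-\otimes_SS')$. On the stalk at $W$, the fiber of the comparison
map is $\cT(W\otimes_SS')$. It vanishes by Proposition \ref{criterion},
since $W\otimes_SS'$ is a filtered colimit of smooth algebras over valuation
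rings of finite rank. Now apply \eqref{ss}.
\end{proof}

{\it Regular covers.}
Let $A$ be a quasi-excellent Noetherian ring. By Gabber's theorem
\cite[Exp.~VII]{ILO}, there is a regular $A$-algebra $R$ of finite type such
that $\Spec R\to\Spec A$ is an $h$-cover. We call $R$ a \emph{regular
cover}. Every map from $A$ to a valuation ring with algebraically closed
fraction field extends to $R$. By \cite[\S11.2]{BS}, $A\to R$ is
descendable: if $I$ is its fiber, then $I^{\otimes N}\to A$ is null for some
$N$.

\section{Towers with linear tangent cones}\label{sec:towers}

In this section, we translate the condition on tangent cones into
homological terms and show that it is necessary for $K$-regularity.

Fix an admissible ring $A$. A \emph{tower} is a sequence of local
homomorphisms $A_0\to A_1\to\cdots$ in which each $A_j$ is the localization
of $A$ at a prime. The maps need not be $A$-linear. We write $A_\infty$ for
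the colimit and $\kappa$ for its residue field. The localization of
$A_\infty$ at any prime is again the colimit of a tower.

\begin{lem}\label{nakayama}
Let $G$ be a coherent complex over $A$, set $G_j=G\otimes_AA_j$, and let
$G_\infty$ be the colimit of a sequence of semilinear maps $G_j\to G_{j+1}$.
If $G_\infty\otimes\kappa(\fp)=0$ for every prime $\fp$ of $A_\infty$, then
$G_\infty=0$.
\end{lem}

\begin{proof}
By considering the lowest nonzero homology group of $G_\infty$, we reduce to
the analogous statement for a finitely generated module $G$ and ordinary
tensor products. Fix $i$. For $j\ge i$, the set $Z_j$ of primes $\fp$ of
$A_j$ such that $G_i\to G_j\otimes\kappa(\fp)$ is nonzero is constructible.
The $Z_j$ form an inverse system with empty limit, so some $Z_j$ is empty by
compactness of the constructible topology. That is, $G_i$ maps into
$\fp(G_j)_\fp$ for all $\fp$. Iterating, for every $n$ there is a $j$ such
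that $G_i$ maps into $\fp^n(G_j)_\fp$ for all $\fp$.

By primary decomposition there is an $n$ such that $G$ embeds in the product
of the $G_\fp/\fp^nG_\fp$ over its associated primes. The same $n$ works for
every localization $G_j$. Hence $G_i\to G_j$ is zero for large $j$.
\end{proof}

If $A/I$ is regular and $\fp\supset I$, the transitivity triangle gives
\begin{equation}\label{stratum}
H_q(\bL_{\kappa(\fp)/A})\cong H_q(\bL_{(A/I)/A}\otimes\kappa(\fp)),
\qquad q\ge2.
\end{equation}

\begin{lem}\label{uniform}
As $\fp$ ranges over $\Spec A$, the embedding dimension of $A_\fp$ is
bounded, and so is the dimension of $H_q(\bL_{\kappa(\fp)/A})$ for each $q$.
Moreover there is an $m$ such that the map on Koszul homology
$H_*(y;A_\fp)\to H_*(y;A_\fp/\fp^m)$ is injective for every $\fp$ and every
sequence $y$ generating $\fp A_\fp$.
\end{lem}

\begin{proof}
The injectivity does not depend on the choice of $y$. By Noetherian
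induction, it suffices to treat the $\fp$ in a dense open subset of $V(I)$,
where $I=(u_1,\dots,u_n)$ is prime. Since $I$ kills $H_*(u;A)$, the
Artin--Rees lemma gives an $m$ such that $H_*(u;A)\to H_*(u;A/I^m)$ is
injective. After inverting an element outside $I$, we may assume that $A/I$
is regular, and that the source and cokernel of this map and the
$I^i/I^{i+1}$ with $i<m$ are free over $A/I$.

Given $\fp\supset I$, let $z$ lift a regular system of parameters of
$A_\fp/I$. It is a regular sequence on all these modules, so
\[
H_*(u,z;A_\fp)=H_*(u;A_\fp)/(z)\longrightarrow
H_*(u;A_\fp/I^m)/(z)=H_*(u;A_\fp/(I^m,z))
\]
is injective. This map factors through $H_*(u,z;A_\fp/\fp^m)$. The sequence
$(u,z)$ has bounded length, and the remaining bounds follow from
\eqref{stratum}.
\end{proof}

{\it Presentations.}
Let $e$ bound the embedding dimensions. Write the completion $B_j$ of $A_j$
as $Q_j/J_j$, where $Q_j$ is a power series ring in $e$ variables over a
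Cohen ring or over a field of characteristic $0$. By formal smoothness,
$B_j\to B_{j+1}$ lifts to a local map $Q_j\to Q_{j+1}$. In the colimit we get
\[ B=Q/J. \]
The map $A_\infty\to B$ is faithfully flat, and it is ind-smooth by
Popescu's theorem \cite{Pop86}. The two rings have the same tangent cone.

Let $\fn$ be the maximal ideal of $Q$. Choose elements of $J$ forming a
basis of $(J+\fn^2)/\fn^2$, and let $P$ be the quotient of $Q$ by them. For
large $j$ they are part of a regular system of parameters of $Q_j$. Thus $P$
is a colimit of regular quotients $P_j$ of the $Q_j$, and it has a linear
tangent cone. The kernel $N$ of $P\to B$ lies in $\fn^2P$.

\begin{prop}\label{linear}
The following are equivalent:
\begin{enumerate}
\item[(a)] $A_\infty$ has a linear tangent cone;
\item[(b)] $\Tor^Q_*(P,\kappa)\to\Tor^Q_*(B,\kappa)$ is an isomorphism;
\item[(c)] $H_q(\bL_{\kappa/A_\infty})=0$ for all $q\ge2$;
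\item[(d)] $H_2(\bL_{\kappa/A_\infty})=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may replace $A_\infty$ by $B$ in each statement. The Koszul complex of a
regular system of parameters of $P_j$ is strictly exact for the adic
filtration. Hence the maps
$\Tor^Q_*(\fn^{m+1}P,\kappa)\to\Tor^Q_*(\fn^mP,\kappa)$ are zero. If (a)
holds then $P/\fn^mP=B/\fn^mB$ for all $m$, so the composite
\[
\Tor^Q_*(P,\kappa)\to\Tor^Q_*(B,\kappa)\to
\varprojlim\nolimits_m\Tor^Q_*(B/\fn^mB,\kappa)
\]
is bijective. The second map is injective by Lemma \ref{uniform}, and (b)
follows. If (b) holds then $\bL_{B/P}\otimes\kappa=0$, so
$\bL_{\kappa/B}\simeq\bL_{\kappa/P}$, which gives (c). Finally
$H_2(\bL_{\kappa/B})=N/\fn N$. So (d) implies that
$N\subset\bigcap\fn^mP$, which is (a).
\end{proof}

\begin{prop}\label{necessary}
If $A_\infty$ is $K$-regular, then it has a linear tangent cone.
\end{prop}

\begin{proof}
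By Proposition \ref{criterion} and Lemma \ref{basechange},
$HH(B)\simeq HH_\cdh(B)$, with Hochschild homology taken over $\Z$. If the
tangent cone is not linear, there are an $m\ge2$ with $N\subset\fn^mP$ and an
$s\in N$ outside $\fn^{m+1}P$. The $\fn$-adic order on $P$ is a valuation,
so it defines a local map from $P$ to a discrete valuation ring $(\cO,k)$
with $N\cO=s\cO\ne0$. Writing $s=\sum_{i=1}^nu_iv_i$ with $u_i,v_i\in\fn P$,
we obtain maps
\[
S=\Z[U_1,V_1,\dots,U_n,V_n]\big/\bigl(\textstyle\sum U_iV_i\bigr)
\longrightarrow B\longrightarrow\cO/s.
\]

Let $\Fil^i$ be the Hochschild--Kostant--Rosenberg filtration, with graded
pieces $\wedge^i\bL[i]$. The vertex of $\Spec S$, its blow-up and the
exceptional divisor are smooth over $\Z$ of relative dimension less than
$2n$. So $\Fil^iHH$ vanishes on all three when $i\ge2n$. By descent for this
blow-up, $\Fil^iHH(S)\to HH_\cdh(S)$ is null as a map of $S$-modules. Hence
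so is $\Fil^iHH(S)\to HH(B)$, and therefore the map
\[
\alpha:\Fil^iHH(S)\otimes_Sk\longrightarrow
HH\bigl((\cO/s)/\cO\bigr)\otimes_{\cO/s}k
\]
is zero.

On the other hand, $\bL_{S/\Z}\otimes k=k^{2n}\oplus k[1]$ maps onto
$\bL_{(\cO/s)/\cO}\otimes k=k[1]$. The graded pieces of the target of
$\alpha$ are $k[2l]$ for $l\ge0$, and $\alpha$ is onto on the homology of
$\gr^i$. Give the variables of $S$ weight $1$. Every homology class of
$\gr^*HH(S)\otimes_Sk$ has degree equal to its weight, so the spectral
sequence of the filtration degenerates. Thus $\alpha$ is nonzero in degree
$2i$, a contradiction.
\end{proof}

\section{Hochschild homology with coefficients}

In this section, we estimate how $\cF(S/Q)$ changes with $S$, after
tensoring with a coefficient ring. Let $Q$ be any ring, $F$ a $Q$-algebra
and $a\in F$. For a simplicial $Q$-algebra $S$, set
\[ h(S)=HH(S/Q)\otimes_QF,\qquad g(S)=\cF(S/Q)\otimes_QF. \]
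Thus $g(S)$ is the fiber of $h(S)\to h_\cdh(\pi_0S)$.

\begin{defn}
A complex of $F$-modules is \emph{small} if each $H_n$ is killed by a power
$a^{C(n)}$, with $C(n)=0$ for $n\ll0$. We fix an integer $d$, which will
bound dimensions, and every assertion of smallness is meant
\emph{uniformly}: the function $C$ in the conclusion depends only on $d$ and
on the functions $C$ in the hypotheses, and not on $a$ or on the rings.
\end{defn}

For $a=1$, small means acyclic. Small complexes are closed under cones and
under tensoring with connective modules. Since $h(S)$ is the cyclic bar
construction on the $F$-algebra $S\otimes_QF$, the map $h(S)\to h(S')$ has
small cone whenever $S\otimes_QF\to S'\otimes_QF$ does.

\begin{lem}\label{surjection}
Let $S\to S'$ be surjective on $\pi_0$, where $\pi_0S$ has valuative
dimension at most $d$. If $S\otimes_QF\to S'\otimes_QF$ has small cone, then
so does $g(S)\to g(S')$.
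\end{lem}

\begin{proof}
It remains to treat $h_\cdh$. Let $I$ be the fiber of $S\to S'$, and let $W$
be a henselian valuation ring over $S$. Let $\fa\subset W$ be the ideal
generated by $\pi_0I$, and $\fp$ its radical. At $W$, the map from $h_\cdh$
to its pushforward from $\Spec\pi_0S'$ has stalk $h(W)\to h(W/\fp)$. By
\eqref{ss}, it suffices to show that $\fp\otimes_QF$ is small.

Put $H=H_n(W\otimes_QF)$. Ideals of $W$ are flat, so
$H_n(\fp\otimes_QF)=\fp\otimes_WH$. The complex
$(I\otimes_SW)\otimes_W(W\otimes_QF)$ is small by hypothesis. By the
K\"unneth formula over $W$, its $n$-th homology contains
$H_0(I\otimes_SW)\otimes_WH$, which maps onto $\fa\otimes_WH$. So a uniform
power $b$ of $a$ kills $\fa\otimes_WH$. By flatness, $\fa\otimes_WbH=0$, and
$\fa=\fa\fb$ for every cyclic submodule $W/\fb$ of $bH$.

We claim that $\fp=\fp\fb$. We may assume that $\fb$, and hence $\fa$, is a
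proper ideal. If there is an $s\in\fb\setminus\fp$, then $s\fp=\fp$.
Otherwise $\fb\subset\fp$. The ideal $\bigcap\fb^m$ is prime and contains
$\fa$, so $\fp\subset\fb^2\subset\fp\fb$. This proves the claim. It follows
that $\fp\otimes_WbH=0$, so $b$ kills $\fp\otimes_WH$.
\end{proof}

\begin{lem}\label{dilatation}
Let $x,\delta\in Q$, where $x$ maps to zero in $F$ and $\delta$ divides
$a^d$ in $F$. If $\pi_0S$ has valuative dimension at most $d$ and
$S'=S[u]\dq(\delta u-x)$, then $g(S)\to g(S')$ has small cone.
\end{lem}

\begin{proof}
The map $S\otimes_QF\to S'\otimes_QF$ is a base change of
$F\to F[u]\dq(\delta u)$, whose cone is a sum of copies of $F\dq(\delta)$.
This takes care of $h$.

If $Z$ is a $Q$-scheme with $\delta\in x\,\Gamma(Z,\cO)$, then $\delta$ kills
the homology of $h_\cdh(Z)$, which is a module over
$\Gamma(Z,\cO)\otimes_QF$. Let $Y$ be the subscheme $\delta u_1=xu_0$ of the
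projective line over $\pi_0S$. It is an abstract blow-up with center
$\delta=0$, so $h_\cdh(\pi_0S)\to h_\cdh(Y)$ has small cone. The chart
$u_0\ne0$ is $\Spec\pi_0S'$, and $\delta$ is a multiple of $x$ on the other
chart. By Mayer--Vietoris, $h_\cdh(Y)\to h_\cdh(\pi_0S')$ has small cone.
\end{proof}

The substitution in the next proof is the one used in N\'eron
desingularization.

\begin{prop}\label{jacobian}
Let $(Q,\fn)$ be a regular local ring of dimension at most $d$, and let
$x=(x_1,\dots,x_n)$ be part of a regular system of parameters, mapping to
zero in $F$. Let $r=\ell x$, where $\ell$ is a $c\times n$ matrix over $Q$.
If some $c\times c$ minor $\delta$ of $\ell$ divides $a^d$ in $F$, then
$g(Q\dq(r))$ is small.
\end{prop}

\begin{proof}
Write $r=\ell'x'+\ell''x''$ with $\det\ell'=\delta$. Introduce $n-c$
variables $u$ and set $\tilde Q=Q[u]\dq(\delta u-x'')$. By Lemma
\ref{dilatation}, applied $n-c$ times with $2d$ in place of $d$, we may
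replace $Q\dq(r)$ by $\tilde Q\dq(r)$. In $\pi_0\tilde Q$ we have
\[ r=\ell'r',\qquad r'=x'+\adj(\ell')\ell''u. \]
So $\ell'$ defines a map from $\tilde Q\dq(r)$ to $T=\tilde Q\dq(r')$. Its
cone is built from the cones of the $\wedge^i\ell'$ for $1\le i\le c$, each
of which is killed by $\delta^c$. By Lemma \ref{surjection}, it suffices to
show that $g(T)$ is small.

The $n$ equations defining $T$ in $Q[u]$ are congruent, up to sign, to $x$
modulo $(u)$. Hence the localization of $T$ at $(\fn,u)$ is a regular local
ring. By Proposition \ref{criterion} and Lemma \ref{basechange}, every
homology class $\xi$ of $g(T)$ is killed by some $s\in Q[u]$ whose constant
term $s_0$ is a unit. But $\delta u=x''$ acts as zero, so
$\delta s_0\xi=\delta s\xi=0$. Thus $\delta$ kills $H_*g(T)$.
\end{proof}

\section{Frobenius--Witt differentials}

In this section, we construct the equations $r$ to which Proposition
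\ref{jacobian} will be applied. Fix a prime $p$. For a ring $S$, let
$\varphi^*$ denote base change along the $p$-th power map $S\to S/pS$.

Following Saito \cite{Sai}, let $F\Omega_S$ be the $S/pS$-module generated
by symbols $w(s)$, subject to
\[
w(ss')=s^pw(s')+s'^pw(s),\qquad
w(s+s')=w(s)+w(s')-\tfrac{(s+s')^p-s^p-s'^p}{p}\,w(p).
\]
For a polynomial ring over $\Z$, it is free on $w(p)$ and the symbols of the
variables \cite[\S2]{Sai}. Apply $F\Omega$ to a simplicial polynomial
resolution of $S$ and extend scalars to $S/pS$. The result is a connective
complex $\bE_S$ of free $S/pS$-modules, a form of the Frobenius--Witt
cotangent complex of \cite{Shi}. Resolving a map $S\to S'$ by polynomial
extensions gives a triangle
\begin{equation}\label{transitivity}
\bE_S\otimes S'/pS'\longrightarrow\bE_{S'}\longrightarrow\varphi^*\bL_{S'/S}.
\end{equation}
If $S'=S/I$, its boundary map sends the class of $r\in I$ to $\pm w(r)$.
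Hence $\bE_{\F_p}=0$, and $\bE_S=\varphi^*\bL_{S/\F_p}$ for every
$\F_p$-algebra $S$. For a map from $S$ to a perfect field $k$ of
characteristic $p$, we get
\begin{equation}\label{fibers}
H_q(\bE_S\otimes k)\cong\varphi^*H_{q+1}(\bL_{k/S}).
\end{equation}
If $S$ is regular, all fibers of $\bE_S$ therefore lie in degree $0$. Since
$S/pS$ is Noetherian, $\bE_S$ is then a flat module in degree $0$.

We return to the notation of Section \ref{sec:towers}, and put
$\bar A=A/\sqrt{pA}$.

\begin{lem}\label{model}
The complex $\bE_A\otimes\bar A$ is the direct sum of a free module in
degree $0$ and a connective complex $E$ of finite free $\bar A$-modules.
\end{lem}

\begin{proof}
It suffices to represent it by a connective complex of free modules which
have finite rank in positive degrees. This property is stable under
extensions. By \eqref{transitivity} for $A\to\bar A$, it is enough to verify
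it for $\bL_{\bar A/\F_p}$. If $\bar A$ is of finite type over a field $k$,
this complex is an extension of $\bL_{\bar A/k}$ by
$\Omega^1_k\otimes\bar A$. If the Frobenius of $\bar A$ is finite, its
cotangent complex is coherent. It contains $\bL_{\bar A/\F_p}$ as a summand,
because the Frobenius acts as zero on $\bL_{\bar A/\F_p}$.
\end{proof}

Let $V$ be a spherically complete valuation ring with value group
$\mathbb R$, algebraically closed fraction field and residue characteristic
$p$. Write $v$ for its valuation and $\fm$ for its maximal ideal. A
$V$-module is \emph{almost zero} if $\fm$ kills it. A finitely presented
almost zero module is zero.

\begin{lem}\label{kaplansky}
Let $0\ne s\in\fm$, and let $M$ be the colimit of a sequence of free
$V/s$-modules of bounded finite rank. Then $M_*=\Hom_V(\fm,M)$ is a finite
free $V/s$-module, and $M\to M_*$ is an almost isomorphism.
\end{lem}

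\begin{proof}
Lift the sequence to $V$. Its colimit is torsionfree of finite rank, so by
Kaplansky's theorem \cite{Kap} it is a direct sum of modules of rank one.
These are copies of $V$, $\fm$ and the fraction field. Hence $M$ is almost
isomorphic to some $(V/s)^n$. The functor $(-)_*$ inverts almost
isomorphisms, and $(V/s)_*=V/s$ by spherical completeness.
\end{proof}

Now let $B\to V$ be a local map. A fixed power of $\sqrt{pA}$ lies in $pA$.
So we can choose $0\ne t\in\fm$ such that every $A_j\to V/t^p$ factors
through $\bar A_j=A_j/\sqrt{pA_j}$. Set $F=V/t$ and $\bar V=V/t^p$. The
$p$-th power map is a ring isomorphism $F\to\bar V$.

\begin{prop}\label{equations}
Suppose that all local rings of $A_\infty$ have linear tangent cones, and
let $a\in V$ satisfy $0<v(a)<v(t)$. Then there is a sequence
$r=(r_1,\dots,r_c)$ in $J$ such that:
\begin{enumerate}
\item[(i)] the cone of $Q\dq(r)\otimes_QF\to B\otimes_QF$ is small;
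\item[(ii)] $a$ kills the kernel of the map
$w(r):\bar V^c\to H_0(\bE_Q\otimes\bar V)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E_j$ be the localization of $E$ over $\bar A_j$. The inclusion and
projection in Lemma \ref{model} turn the maps $\bE_{A_j}\to\bE_{A_{j+1}}$
into semilinear chain maps $E_j\to E_{j+1}$. Their colimit satisfies
\[ H_q(E_\infty\otimes M)=H_q(\bE_{A_\infty}\otimes M),\qquad q\ge1, \]
for every module $M$ over $\varinjlim\bar A_j$. By \eqref{fibers} and
Proposition \ref{linear}(c), each fiber of $E_\infty$ is a vector space in
degree $0$. Its dimension is at most the rank $b$ of $E$ in degree $0$.
Lemma \ref{nakayama}, for the tower $\bar A_j$ and the complex $\wedge^nE$,
now shows that $\wedge^nE_\infty=0$ for all $n>b$.

Apply Lemma \ref{kaplansky} to each term of $E_\infty\otimes\bar V$, to get
a complex $E_*$ of finite free $\bar V$-modules. For $n>b$, the complex
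$\wedge^nE_*$ is almost acyclic, hence acyclic. So
$\wedge^n(E_*\otimes k)=0$, where $k=V/\fm$. But for $q\ge1$, the complex
$\wedge^n(k[q])=\Sym^n(k[q+1])[-n]$ is nonzero for infinitely many $n$.
Indeed, by the Dold--Thom theorem $\bigoplus_n\Sym^n(k[q+1])$ computes
$H_*(K(\Z,q+1);k)$, which has infinite dimension in characteristic $p$.
Therefore $E_*\otimes k$ lies in degree $0$, and $E_*$ is homotopy
equivalent to a free module. Consequently $H_q(\bE_{A_\infty}\otimes M)$ is
almost zero for all $q\ge1$ and all $\bar V$-modules $M$. The same holds for
$\bE_B$, because $\bL_{B/A_\infty}$ is a flat module.

Let $D=\bL_{B/Q}[-1]$ and $D'=\varphi^*D\otimes\bar V$. Since $\bE_Q$ is
flat, \eqref{transitivity} shows that $H_q(D'\otimes M)$ is almost zero for
$q\ge1$, and that $w:H_0(D')\to H_0(\bE_Q\otimes\bar V)$ is almost injective.
By Lemma \ref{uniform}, the minimal free complexes representing the
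$\bL_{B_j/Q_j}$ have bounded rank in each degree. So Lemma \ref{kaplansky}
gives a complex $D'_*$ of finite free modules. For finitely presented $M$
and $q\ge1$, the module $H_q(D'_*\otimes M)$ is finitely presented and
almost zero, hence zero. Thus $D'_*$ is equivalent to a free module
$\bar V^c$.

The classes of the elements of $J$ generate $H_0(D')$, so their images span
a submodule containing $\fm\bar V^c$. We may therefore choose
$r_1,\dots,r_c\in J$ whose images have determinant $\delta$ with
$v(\delta)<v(a)$. The kernel of $w(r)$ is killed by $\delta\fm$, which
proves (ii).

Transporting along $F\cong\bar V$, we obtain maps
$F^c\to D\otimes F\to F^c$. The first is given by $r$, the second is an
almost isomorphism, and the determinant of the composite divides $a$. So the
homology of the cone of $\wedge^iF^c\to\wedge^i(D\otimes F)$ is killed by
$a^{i+1}$. By \cite[\S6]{Qu}, the map in (i) has a filtration whose $i$-th
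graded piece is this map shifted by $i$, and whose $i$-th step is
$i$-connective. This proves (i), with exponents that depend only on the
degree.
\end{proof}

\section{The Dilation Theorem for arbitrary endomorphisms}

We now assemble these results into the theorem stated in the introduction,
starting with its local form.

\begin{prop}\label{sufficient}
Let $A_\infty$ be the colimit of a tower over an admissible ring $A$. If all
local rings of $A_\infty$ have linear tangent cones, then $A_\infty$ is
$K$-regular.
\end{prop}

\begin{proof}
By Proposition \ref{criterion}, we must show that $\cF=\cF(A_\infty)$ is
zero. The hypothesis passes to localizations of $A_\infty$, and $\cF$
commutes with them. By Lemma \ref{basechange}, for every $B$-algebra $F$ we
have
\begin{equation}\label{compare}
\cF\otimes_{A_\infty}F\simeq\cT(B)\otimes_{THH(B)}F
\simeq g(B)\otimes_{h(B)}F.
\end{equation}
Fix a regular cover $R$ of $A$, with algebra generators $z_1,\dots,z_m$, and
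set $d=e+m+1$.

\smallskip
\emph{Step 1: $\cF\otimes\kappa(\fp)=0$ for every prime $\fp$.}
We may assume that $\fp$ is the maximal ideal. Take $F=\kappa$ and $a=1$.
Since $P$ is a colimit of regular rings, $g(P)=0$. By Proposition
\ref{linear}(b) and Lemma \ref{surjection}, $g(B)=0$. Now use
\eqref{compare}.

\smallskip
\emph{Step 2: $\cF_\fp=0$ if $\kappa(\fp)$ has characteristic $0$.}
After localizing, we may assume that $A$ contains $\Q$. For every proper
$A$-scheme $Y$, the complex $HH(-/A)_\cdh(Y)$ is coherent. For regular $Y$
this holds because the complex is $HH(Y/A)$, by Proposition \ref{criterion}.
The general case follows by induction on dimension, using resolution of
singularities for quasi-excellent $\Q$-schemes \cite{Tem}. So $\cF(A)$ is
coherent, and the claim follows from Step 1 and Lemma \ref{nakayama}.

\smallskip
\emph{Step 3: $\cF\otimes W=0$ for every valuation ring $W$ of rank one over
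$A_\infty$.}
We may assume that $A_\infty\to W$ is local and, by Step 2, that $W$ has
residue characteristic $p>0$. Since $B$ is faithfully flat over $A_\infty$,
it maps compatibly to a valuation ring dominating $W$. Passing to a rank one
subquotient and then enlarging it, we get a local map $B\to V$ as in the
previous section, with $V$ faithfully flat over $W$. Let $F=V/t$, fix $a$
with $0<v(a)<v(t)$, and choose $r$ as in Proposition \ref{equations}.

For large $j$, the sequence $r$ comes from $J_j$. Extend $A\to A_j\to V$ to
$R$, and let $Q'$ be the localization of $Q_j[z_1,\dots,z_m]$ at the center
of $V$. It is regular of dimension at most $d$. It maps onto a localization
of $B_j\otimes_AR$, which is regular because $A\to B_j$ is a regular
morphism. The kernel is thus generated by part $x=(x_1,\dots,x_n)$ of a
regular system of parameters. It contains $J_j$, so $r=\ell x$ for a matrix
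$\ell$ over $Q'$. As $x$ vanishes in $V$,
\[
w(r_i)=\textstyle\sum_l\ell_{il}^{\,p}\,w(x_l)
\qquad\text{in }H_0(\bE_{Q'}\otimes\bar V).
\]
This module contains $H_0(\bE_{Q_j}\otimes\bar V)$ by \eqref{transitivity}.
So by Proposition \ref{equations}(ii), $a$ kills the kernel of the matrix
$(\ell_{il}^{\,p}):\bar V^c\to\bar V^n$. It follows that $c\le n$ and that
the $c$ elementary divisors of this matrix divide $a$. Hence some
$c\times c$ minor of $\ell$ divides $a^d$ in $F$.

By Proposition \ref{jacobian} for $Q'$ and Lemma \ref{basechange}, the
complex $\cF\bigl((Q_j\dq(r))/Q_j\bigr)\otimes F$ is small, uniformly in
$j$. So the colimit $g(Q\dq(r))$ is small. By Proposition
\ref{equations}(i) and Lemma \ref{surjection}, $g(B)$ is small. The
exponents do not depend on $a$, and $v(a)$ may be taken arbitrarily close to
$0$. Thus $g(B)$ is almost acyclic, that is, $\fm\otimes_Vg(B)=0$.

Let $M=\cF\otimes V$. By \eqref{compare}, $\fm\otimes M\otimes V/t=0$. By
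Step 1, $M\otimes V/\fm=0$ and $M[1/t]=0$. The first two equalities give
$M\otimes V/t=0$, and then the third gives $M=0$. Hence $\cF\otimes W=0$.

\smallskip
\emph{Step 4: $\cF\otimes\cC(A_\infty)=0$.}
By \eqref{ss}, it suffices to show that $\cF\otimes W=0$ for all valuation
rings $W$ over $A_\infty$, because $HH(W/A_\infty)$ is a $W$-module.
Intersecting $W$ with a residue field of $A_\infty$, we may assume that it
has finite rank. The claim follows from Steps 1 and 3 by induction on the
rank, using the exact sequences
$0\to W\to W_\fq\oplus W/\fq\to\kappa(\fq)\to0$.

\smallskip
\emph{Step 5: descent.}
By Step 4, the maps $\cF^{\otimes(N+1)}\to\cF$ induced by $\cF\to A_\infty$
are equivalences. On the other hand $R\simeq\cC(R)$, so $A\to R$ factors
through $\cC(A)$. Thus $\cF(A)\to A$ lifts to the fiber of $A\to R$. By
descendability, $\cF(A)^{\otimes N}\to A$ is null for some $N$. Localizing,
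$\cF(A_j)^{\otimes(N+1)}\to\cF(A_j)$ is null for all $j$. In the colimit,
$\cF^{\otimes(N+1)}\to\cF$ is zero on homology. Hence $\cF=0$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be an admissible scheme and $\ff=(f_1,f_2,\dots)$ any sequence of
endomorphisms of $X$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cO_\bx$ has a linear tangent cone for every backward orbit $\bx$;
\item[(b)] $\cO_\bx$ is $K$-regular for every backward orbit $\bx$.
\end{enumerate}
With $\ff$ acting trivially on $\bA^m$, they imply:
\begin{enumerate}
\item[(c)] $K_*(X\times\bA^m)^\ff\cong KH_*(X\times\bA^m)^\ff$ for all $m\ge0$.
\end{enumerate}
If $X$ is affine, then (c) is equivalent to (a). If $X$ is affine over $\Q$,
then the case $m=0$ of (c) is already equivalent to (a).
\end{thm}

\begin{proof}
A backward orbit $\bx$ visits some affine open $\Spec A$ infinitely often,
so $\cO_\bx$ is the colimit of a tower over $A$. Its localizations at primes
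are the local rings of other backward orbits. Hence (a) and (b) are
equivalent by Propositions \ref{sufficient} and \ref{necessary}.

Let $\Psi(U)$ be the fiber of $K(U\times\bA^m)\to KH(U\times\bA^m)$. The
Zariski descent spectral sequence for $\Psi(X)$ has at most $1+\dim X$
columns, so its colimit along $\ff$ converges to $\pi_*\Psi(X)^\ff$. The
$E_2$ term of the colimit is the cohomology of the spectral space
$\varprojlim(X,f_i)$, with coefficients in sheaves whose stalks are the
$\pi_*\Psi(\cO_\bx)$. So (b) implies (c).

If $X=\Spec A$, then (c) says that $\varinjlim(A,f_i^*)$ is $K$-regular. The
$\cO_\bx$ are the local rings of this ring. The remaining assertions follow
from Proposition \ref{criterion} and Lemma \ref{basechange}.
\end{proof}

\begin{thm}\label{periodic}
Let $f$ be an endomorphism of an admissible scheme $X$. The sequence
$(f,f,\dots)$ satisfies conditions (a) and (b) of Theorem \ref{main} if and
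only if, for every point $x\in X$ with $f^n(x)=x$ for some $n\ge1$, the ring
$\varinjlim(\cO_{X,x},f^n)$ has a linear tangent cone.
\end{thm}

\begin{proof}
These rings are the $\cO_\bx$ for the periodic backward orbits, so the
condition is necessary. Put $D(x)=H_2(\bL_{\kappa(x)/X})$. By Proposition
\ref{linear}, $\cO_\bx$ has a linear tangent cone if and only if
$\varinjlim D(x_i)=0$.

Let $Z_m$ be the set of $x$ for which $D(f^mx)\to D(x)$ is nonzero. It is
constructible. Indeed, $X$ is a finite union of regular locally closed
subschemes $Z$, each mapped by $f^m$ into a regular locally closed subscheme
$Z'$. By \eqref{stratum}, on $Z$ the linearization of our map is obtained by
applying $H_2(-\otimes\kappa(x))$ to the map of coherent complexes
$f^{m*}\bL_{Z'/X}\to\bL_{Z/X}$.

Suppose that $\varinjlim D(x_i)\ne0$ for some backward orbit. Then each
$Z_m$ contains $x_i$ for all large $i$. The closure $Y$ of
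$\{x_i:i\ge i_0\}$ is independent of $i_0$ for large $i_0$, and $f(Y)$ is a
dense subset of $Y$. So $f$ permutes the generic points of $Y$. Let $\eta$
be one of them. Each $Z_m$ is constructible and meets $Y$ densely, so it
contains $\eta$. As $D(\eta)$ has finite dimension, its colimit along the
periodic orbit of $\eta$ is nonzero.
\end{proof}

The points $x$ here need not be closed. The condition holds automatically if
$x$ is a regular point. It also holds if $f^n$ is \emph{contracting} at $x$,
meaning that some iterate sends $\fm_x$ into $\fm_x^2$, since the tangent
cone of the colimit is then a point.

For a commutative monoid $\Gamma$ and a sequence $\fc$ of integers
$c_i\ge2$, let $\Gamma^\fc$ be the colimit of $\Gamma$ along the dilations
$\gamma\mapsto\gamma^{c_i}$. We call $\Gamma$ torsionfree if
$\gamma^n=\gamma'^n$ with $n\ge1$ implies $\gamma=\gamma'$.

\begin{cor}\label{monoids}
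Let $k$ be a regular ring and $\Gamma$ any commutative monoid. If $k$
contains $\Q$, or if $\Gamma$ is torsionfree, then $k[\Gamma^\fc]$ is
$K$-regular. In particular $K_*(k[\Gamma])^\fc\cong KH_*(k[\Gamma])^\fc$.
\end{cor}

\begin{proof}
$K$-regularity is a local property \cite{Vo} and passes to filtered
colimits. Every regular local ring is a filtered colimit of regular local
rings essentially of finite type over $\Z$ \cite{Pop19}. So we may assume
that $k$ is such a ring and that $\Gamma$ is finitely generated. Then
$k[\Gamma]$ is admissible.

Let $\fp$ be a prime of $k[\Gamma^\fc]$. Each monomial in $\fp$ is a proper
power of a monomial in $\fp$, so it lies in $\bigcap\fp^n$. Hence the
tangent cone at $\fp$ is a tangent cone of $k[G]$, where $G$ is the group
completion of $\Gamma^\fc\setminus\fp$. If $\Gamma$ is torsionfree then so
is $G$. In either case $k[G]$ is ind-smooth over $k$, so its tangent cones
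are linear, and Theorem \ref{main} applies.
\end{proof}

Applied to the affine charts of a toric variety, the corollary recovers
\cite[Theorem 6.9]{CHWW1} by Mayer--Vietoris.

\begin{ex}
Let $Y$ be a smooth, geometrically connected projective variety over any
field $k$. Suppose that $f^*L\cong L^q$ for a $k$-endomorphism $f$, an ample
line bundle $L$ and some $q\ge2$. For instance, $Y$ may be an abelian
variety, with $L$ symmetric and $f$ multiplication by $2$. Then $f$ acts on
$S=\bigoplus_nH^0(Y,L^n)$, multiplying degrees by $q$. The vertex is the
only possible singular point of $\Spec S$, and $f$ is contracting there.
Since $KH_*(S)=K_*(k)$, we obtain $\varinjlim_fK_*(S)\cong K_*(k)$.
\end{ex}

\begin{ex}
Contraction is not necessary. On the quadric cone $k[u^2,uv,v^2]$, let $f$
be induced by $u\mapsto u$, $v\mapsto v^3$. At the vertex, the tangent cone
of the colimit is the line $\Spec k[u^2]$. So the colimit is $K$-regular.

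Now let $X$ be the quotient of the complex torus $\mathbb G_m^2$ by
inversion, and let $f$ be induced by the dilation $z\mapsto z^2$. The image
of the identity is a singular fixed point, and $f$ is an automorphism of its
tangent cone. By Theorem \ref{main}, the map
$\varinjlim_fK_*(X)\to\varinjlim_fKH_*(X)$ is not an isomorphism. Thus the
Dilation Theorem does not pass to finite quotients of toric varieties.
\end{ex}

\begin{rem}
It matters that the scheme $X$ is fixed. For a field $k$, the ring
$k[t^{1/2^\infty}]/(t)$ is a colimit of Artinian rings, and its only tangent
cone is a point. It is not reduced, so it is not $K$-regular.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABM} S. Alvite, N. G. Barral and J. Majadas,
\emph{Formally regular rings and descent of regularity}, arXiv:2207.04450.

\bibitem{AMM} B. Antieau, A. Mathew and M. Morrow,
\emph{The $K$-theory of perfectoid rings}, arXiv:2203.06472.

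\bibitem{BS} B. Bhatt and P. Scholze,
\emph{Projectivity of the Witt vector affine Grassmannian},
Invent. Math. 209 (2017).

\bibitem{CMM} D. Clausen, A. Mathew and M. Morrow,
\emph{$K$-theory and topological cyclic homology of henselian pairs},
J. Amer. Math. Soc. 34 (2021).

\bibitem{CHWW1} G. Corti\~nas, C. Haesemeyer, M. E. Walker and C. Weibel,
\emph{The $K$-theory of toric varieties},
Trans. Amer. Math. Soc. 361 (2009).

\bibitem{CHWW2} G. Corti\~nas, C. Haesemeyer, M. E. Walker and C. Weibel,
\emph{The $K$-theory of toric varieties in positive characteristic},
J. Topol. 7 (2014).

\bibitem{CHWW3} G. Corti\~nas, C. Haesemeyer, M. E. Walker and C. Weibel,
\emph{The $K$-theory of toric schemes over regular rings of mixed
characteristic}, arXiv:1703.07881.

\bibitem{CHW} G. Corti\~nas, C. Haesemeyer and C. Weibel,
\emph{$K$-regularity, $cdh$-fibrant Hochschild homology, and a conjecture of
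Vorst}, J. Amer. Math. Soc. 21 (2008).

\bibitem{DM} B. Dundas and R. McCarthy,
\emph{Stable $K$-theory and topological Hochschild homology},
Ann. of Math. 140 (1994).

\bibitem{EHIK} E. Elmanto, M. Hoyois, R. Iwasa and S. Kelly,
\emph{Cdh descent, cdarc descent, and Milnor excision},
Math. Ann. 379 (2021).

\bibitem{DB} \emph{Endomorphisms and higher Du Bois singularities},
preprint, arXiv:2612.29848.

\bibitem{Gu} J. Gubeladze,
\emph{The nilpotence conjecture in $K$-theory of toric varieties},
Invent. Math. 160 (2005).

\bibitem{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.),
\emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie
\'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).

\bibitem{Kap} I. Kaplansky,
\emph{Modules over Dedekind rings and valuation rings},
Trans. Amer. Math. Soc. 72 (1952).

\bibitem{KST} M. Kerz, F. Strunk and G. Tamme,
\emph{Towards Vorst's conjecture in positive characteristic},
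Compos. Math. 157 (2021).

\bibitem{LT} M. Land and G. Tamme,
\emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019).

\bibitem{Maj} J. Majadas,
\emph{Some homological criteria for regular, complete intersection and
Gorenstein rings}, arXiv:1209.5051.

\bibitem{McC} D. McCormick,
\emph{A ghost lemma for commutative ring homomorphisms via Andr\'e--Quillen
homology}, arXiv:2507.13988.

\bibitem{Pop86} D. Popescu,
\emph{General N\'eron desingularization and approximation},
Nagoya Math. J. 104 (1986).

\bibitem{Pop19} D. Popescu,
\emph{On a question of Swan}, with an appendix by K. \v{C}esnavi\v{c}ius,
Algebr. Geom. 6 (2019).

\bibitem{Qu} D. Quillen,
\emph{On the (co-)homology of commutative rings},
Proc. Sympos. Pure Math. 17 (1970).

\bibitem{Sai} T. Saito,
\emph{Frobenius--Witt differentials and regularity},
Algebra Number Theory 16 (2022).

\bibitem{Shi} K. Shimada,
\emph{Frobenius--Witt cotangent complexes}, arXiv:2605.14803.

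\bibitem{Tem} M. Temkin,
\emph{Desingularization of quasi-excellent schemes in characteristic zero},
Adv. Math. 219 (2008).

\bibitem{Vo} T. Vorst,
\emph{Localization of the $K$-theory of polynomial extensions},
Math. Ann. 244 (1979).

\end{thebibliography}

\end{document}
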